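\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\wnot{w_{\rm o}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Smoothness of Schubert varieties via curvature]
{Smoothness of Schubert varieties \\ via curvature of Bruhat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Schubert variety is rationally smooth if and only if its
Bruhat graph has Bakry--\'Emery curvature $2$, the largest value
possible for a graph without triangles. The criterion holds in every
Coxeter group. To prove it we split Bochner's formula into a sum over
patterns in root subsystems of rank two. The same splitting bounds the
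spectral gap of the Bruhat graph from below by the sizes of these
patterns. In a simply-laced Weyl group we use parabolic decomposition
to determine the whole spectrum for every smooth Schubert variety
$X_w$. All eigenvalues are integers, and the bound is always attained.
The gap is the least Coxeter number of a maximal irreducible parabolic
subgroup lying below $w$. Integrality fails in type $C_3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group with Borel subgroup $B$ and Weyl
group $W$. For $w\in W$, the torus fixed points and the invariant curves
of the {\it Schubert variety\/} $X_w=\overline{BwB/B}$ are the vertices
and the edges of a graph. This is the {\it Bruhat graph\/} $B(w)$. Its
vertex set is the Bruhat interval $[e,w]$, and $x$ is joined to $tx$
for each reflection $t$ with $tx\le w$. We ask:
{\it What does smoothness of $X_w$ mean for the geometry of the graph
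$B(w)$?}

The first answer is a statement about degrees.

\begin{theorem}[Carrell--Peterson \cite{Car}]
The variety $X_w$ is rationally smooth if and only if $B(w)$ is regular.
\end{theorem}

Billey and Postnikov~\cite{BP} characterized the elements $w$ with this
property by patterns in root subsystems. Dyer~\cite{Dy3} showed how
subsystems of rank two detect singular points. Gaetz and Gao~\cite{GG}
recently used these subsystems to prove the Lookup Conjecture of Boe
and Graham~\cite{BG} in finite type and in affine type $A$.

Less is known about the global geometry of $B(w)$. For the longest
element of $S_n$, Diaconis and Shahshahani~\cite{DS} found the spectrum.
Hanlon~\cite{Han} found it for rook placements on a Ferrers board,
which form the intervals below a special family of smooth permutations.
Klartag, Kozma, Ralli and Tetali~\cite{KKRT} showed that the Bruhat
graph of the whole symmetric group has curvature $2$, and
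Siconolfi~\cite{Sic} extended this to all finite Coxeter groups.

Our goal is to carry these results to smooth Schubert varieties, where
no group acts transitively in general. Theorem~\ref{th:main} says that
curvature $2$ is equivalent to rational smoothness in every Coxeter
group. Theorem~\ref{th:gap} bounds the spectral gap by rank two
patterns. Theorem~\ref{th:ade} gives the spectrum and the exact gap in
the simply-laced case. The idea of reducing a spectral gap to small
subsystems by expanding the square of a Laplacian is taken from
Caputo~\cite{Cap}, who applied it to triples of particles. Here rank two
root subsystems play the role of the triples.

The scope of these results is limited. They give no new description of
singular loci, and they do not settle the Lookup Conjecture for general
Coxeter groups.

Section~\ref{s:main} states the theorems. Section~\ref{s:criteria}
collects the known results that we use. Section~\ref{s:bochner} splits
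the Laplacian and the curvature along root subsystems.
Section~\ref{s:parabolic} describes the Laplacian under a parabolic
decomposition. The proofs are completed in Section~\ref{s:proof}.

\section{Rank two patterns and the main results}\label{s:main}

Let $(W,S)$ be a Coxeter system of finite rank, with length function
$\ell$, set of reflections $T$, and root system $\Phi$ in its geometric
representation. We call $w\in W$ {\it rationally smooth\/} if the
Kazhdan--Lusztig polynomial $P_{x,w}$ equals $1$ for all $x\le w$.
In a Weyl group this is rational smoothness of $X_w$.

For a finite set $X\subseteq W$, let $B(X)$ be the graph on $X$ with
edges $\{x,tx\}$, where $t\in T$. Thus $B(w)=B([e,w])$. These graphs are
bipartite, since a reflection changes the parity of the length.

A {\it rank two root subsystem\/} $\Delta$ is the intersection of $\Phi$
with a plane spanned by roots. Let $T_\Delta$ be the set of reflections
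in its roots, and let $W_\Delta$ be the group they generate. This is a
dihedral group whose reflections are exactly the elements of
$T_\Delta$; see \cite{Dy1} or \cite[\S\S2--3]{GG}. Two distinct
reflections lie in exactly one set $T_\Delta$.

A {\it pattern\/} of $X$ is a graph $B(X\cap W_\Delta x)$ that has at
least one edge. Two elements of $W_\Delta x$ differ by a reflection
exactly when their lengths have opposite parity. So each pattern is a
complete bipartite graph $K_{a,b}$. We call it {\it balanced of order
$m$\/} if $a=b=m$. The set $X$ is {\it balanced\/} if all its patterns
are balanced.

Next we recall curvature in the sense of Bakry and \'Emery~\cite{BE}.
For real functions $f,g$ on the vertices of a finite graph, put
$$
Lf(x)=\sum_{y\sim x}\bigl(f(x)-f(y)\bigr),\qquad
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}
\bigl(f(y)-f(x)\bigr)\bigl(g(y)-g(x)\bigr).
$$
Write $\Gamma(f)=\Gamma(f,f)$ and
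$$
\Gamma_2(f)=\Gamma(f,Lf)-\tfrac12 L\,\Gamma(f).
$$
The {\it curvature at\/} a non-isolated vertex $x$ is the largest number
$c$ such that $\Gamma_2(f)(x)\ge c\,\Gamma(f)(x)$ for all $f$. The
{\it curvature of the graph\/} is the minimum over its vertices. Without
triangles it is at most $2$, see~\cite{KKRT}.

\begin{theorem}\label{th:main}
Let $W$ be any Coxeter group and let $w\ne e$. The following are
equivalent:
\begin{enumerate}
\item $w$ is rationally smooth;
\item the interval $[e,w]$ is balanced;
\item the graph $B(w)$ has curvature at least $2$.
\end{enumerate}
When these conditions hold, the curvature equals $2$ at every vertex.
\end{theorem}

The equivalence of (1) and (2) is known, see \cite{Dy3,GG}. The new
statement is that they imply (3).

The {\it spectral gap\/} $\lambda(X)$ of a connected graph $B(X)$ is the
smallest positive eigenvalue of $L$. Curvature $2$ gives
$\lambda(X)\ge2$, but the patterns give more. For an edge $\epsilon$ of
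a balanced set $X$, define its {\it weight\/} by
$$
k(\epsilon)=2+\sum(m-2).
$$
The sum runs over the patterns of order $m\ge3$ that contain
$\epsilon$. Let $k(X)$ be the least weight of an edge. For $X=[e,w]$ we
write $\lambda(w)$ and $k(w)$.

\begin{theorem}\label{th:gap}
If $w\neq e$ is a rationally smooth element of any Coxeter group, then
$\lambda(w)\ge k(w)\geq 2$. In particular, a set $A$ containing at most
half of the vertices of $B(w)$ is joined to its complement by at least
$k(w)|A|/2$ edges.
\end{theorem}

Now let $W$ be a simply-laced Weyl group. There smoothness and rational
smoothness agree by Peterson's theorem, see~\cite{CK}. A {\it block\/}
of $w$ is a nonempty subset $C\subseteq S$ that is connected in the
Dynkin diagram and satisfies $W_C\subseteq[e,w]$. It is {\it maximal\/}
if no larger block contains it. Let $h(C)$ be the Coxeter number of
$W_C$.

\begin{theorem}\label{th:ade}
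Let $W$ be a simply-laced Weyl group, and let $X_w$ be smooth with
$w\ne e$. Then all eigenvalues of the Laplacian of $B(w)$ are integers,
and
$$
\lambda(w)=k(w)=\min\{h(C)\mid C\text{ is a maximal block of }w\}.
$$
\end{theorem}

Proposition~\ref{p:spectrum} computes the eigenvalues and their
multiplicities recursively. The following table shows four examples in
type $A$. Exponents denote multiplicities.

\bigskip
\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$w$ & maximal blocks & gap & spectrum\\
\hline
$231$ & $A_1,\ A_1$ & $2$ & $0,\ 2^2,\ 4$\\
$321$ & $A_2$ & $3$ & $0,\ 3^4,\ 6$\\
$3421$ & $A_2,\ A_2$ & $3$ & $0,\ 3^4,\ 4^4,\ 6^4,\ 7^4,\ 10$\\
$4321$ & $A_3$ & $4$ & $0,\ 4^9,\ 6^4,\ 8^9,\ 12$\\
\hline
\end{tabular}
\end{center}
\bigskip

The simply-laced hypothesis cannot be dropped.
Remark~\ref{r:c3} gives a smooth Schubert variety of type $C_3$ with
the eigenvalue $8-\sqrt5$.

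\section{Criteria for Smoothness and Rational Smoothness}
\label{s:criteria}

We use three results from the literature. Let $\deg x$ be the degree of
$x$ in $B(w)$. The top vertex always has $\deg w=\ell(w)$. The first
result is the local Carrell--Peterson criterion. For a general Coxeter
group it relies on the positivity theorem of Elias and Williamson.

\begin{theorem}[\cite{Car,EW}]\label{t:CP}
For $x\le w$ in any Coxeter group, $P_{x,w}=1$ if and only if
$\deg y=\ell(w)$ for all $y\in[x,w]$.
\end{theorem}

The second compares degrees inside a pattern.

\begin{proposition}[{\cite[\S3]{GG}}]\label{p:plane}
Let $x$ and $y$ be adjacent vertices of $B(w)$ with
$\deg x=\deg y=\ell(w)$. Then $x$ and $y$ have equal degrees in each
pattern of $[e,w]$ that contains them both.
\end{proposition}

For the third we need some notation. Let $D(w)$ be the set of left
descents of $w$. For $J\subseteq S$, let $W^J$ be the set of minimal
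representatives of the cosets $xW_J$. By the lifting property, $[e,w]$
is stable under left multiplication by $s\in S$ exactly when
$s\in D(w)$. Hence $W_{D(w)}$ acts on $B(w)$ by graph automorphisms.

\begin{theorem}[Richmond--Slofstra \cite{RS}]\label{t:RS}
Let $W$ be a simply-laced Weyl group, and let $X_w$ be smooth with
$w\ne e$. There is an $s\in S$ with the following property. Put
$J=S\setminus\{s\}$, write $w=vu$ with $v\in W^J$ and $u\in W_J$, and let
$K$ be the support of $v$. Then
\begin{enumerate}
\item $v\neq e$, and $v$ is the longest element of $W_K\cap W^J$;
\item $u$ is the maximal element of $W_J\cap[e,w]$, and $X_u$ is smooth;
\item $K\cap J\subseteq D(u)$.
\end{enumerate}
\end{theorem}

Here $s$ is the only right descent of $v$. So $K$ is connected and
contains $s$. By the proof of \cite[Theorem~6.4]{BP}, with left and
right exchanged, conditions (1) and (2) make multiplication a bijection
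\begin{equation}\label{e:product}
(W_K\cap W^J)\times[e,u]\longrightarrow[e,w].
\end{equation}

\section{Decomposition along Root Subsystems}\label{s:bochner}

Fix a finite set $X\subseteq W$. For $t\in T$, define
$$
L_tf(x)=
\begin{cases}
f(x)-f(tx)&\text{if }tx\in X,\\
0&\text{otherwise.}
\end{cases}
$$
Only finitely many of these operators are nonzero, and $L=\sum_tL_t$.
Let $L_\Delta$, $\Gamma_\Delta$ and $\Gamma_{2,\Delta}$ be the operators
of the subgraph formed by the edges with labels in $T_\Delta$. This
subgraph is a disjoint union of patterns and isolated vertices.

\begin{lemma}\label{l:split}
For every function $f$ on $X$,
$$
L^2-2L=\sum_\Delta\bigl(L_\Delta^2-2L_\Delta\bigr),\qquad
\Gamma_2(f)-2\Gamma(f)=
\sum_\Delta\bigl(\Gamma_{2,\Delta}(f)-2\Gamma_\Delta(f)\bigr).
$$
The sums run over the rank two root subsystems and have finitely many
nonzero terms.
\end{lemma}

\begin{proof}
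We have $L_t^2=2L_t$. Hence $L^2-2L=\sum_{t\ne t'}L_tL_{t'}$. The same
formula holds for $L_\Delta$, with $t,t'\in T_\Delta$. Each pair
$t\ne t'$ lies in exactly one $T_\Delta$. This proves the first
identity.

Put $\Gamma_t(f,g)=\frac12(L_tf)(L_tg)$. Then $\Gamma=\sum_t\Gamma_t$,
and
$$
\Gamma_2(f)=\sum_{t,t'}
\Bigl(\Gamma_{t'}(f,L_tf)-\tfrac12L_t\Gamma_{t'}(f,f)\Bigr).
$$
The function $(L_tf)^2$ takes equal values at the two ends of any edge
labeled $t$. So $L_t\Gamma_t(f,f)=0$. Also
$\Gamma_t(f,L_tf)=2\Gamma_t(f,f)$. Thus the terms with $t=t'$ add up to
$2\Gamma(f)$. We group the other terms by subsystems as before.
\end{proof}

We need a standard formula, valid on any graph. Let $f(x)=0$, and write
$d_y$ for the degree of $y$. The definitions give
\begin{align*}
-\tfrac12L\Gamma(f)(x)&=
\tfrac14\sum_{y\sim x}\sum_{z\sim y}\bigl(f(z)-f(y)\bigr)^2
-\tfrac14d_x\sum_{y\sim x}f(y)^2,\\
\Gamma(f,Lf)(x)&=
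-\tfrac12\sum_{y\sim x}\sum_{z\sim y}f(y)\bigl(f(z)-f(y)\bigr)
+\tfrac12\Bigl(\sum_{y\sim x}f(y)\Bigr)^2.
\end{align*}
Adding these and completing the square, we obtain
\begin{multline}\label{e:gamma2}
\Gamma_2(f)(x)=
\tfrac14\sum_{y\sim x}\sum_{z\sim y}\bigl(f(z)-2f(y)\bigr)^2\\
-\tfrac14\sum_{y\sim x}(d_x+d_y)f(y)^2
+\tfrac12\Bigl(\sum_{y\sim x}f(y)\Bigr)^2 .
\end{multline}
The next two lemmas are elementary consequences of this formula.

\begin{lemma}\label{l:Kmm}
On $K_{m,m}$ we have $\Gamma_2(f)\ge2\Gamma(f)$. If $m\ge2$, then
$L^2-mL$ is positive semidefinite. If $m=1$, then $L^2=2L$.
\end{lemma}

\begin{proof}
The eigenvalues of $L$ lie in $\{0,m,2m\}$, and they are $0$ and $2$
when $m=1$. This proves the statements on $L$.

Fix a vertex $x$. Subtracting a constant, we may assume that $f(x)=0$.
Put $Q=\sum_{y\sim x}f(y)^2$ and $\Sigma=\sum_{y\sim x}f(y)$. Then
$2\Gamma(f)(x)=Q$. In the first sum of \eqref{e:gamma2}, the terms with
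$z=x$ contribute $Q$. Each of the other $m-1$ vertices $z$ on the side
of $x$ contributes at least $Q-\Sigma^2/m$. Therefore
$$
\Gamma_2(f)(x)\ge\frac m2\,Q-\Bigl(\frac12-\frac1m\Bigr)\Sigma^2 .
$$
For $m=1$ the right side equals $Q$. For $m\ge2$ it is at least $Q$,
because $\Sigma^2\le mQ$.
\end{proof}

\begin{lemma}\label{l:distance}
In a connected bipartite graph, let $f$ be the distance from a vertex
$x$. Then
$$
\Gamma_2(f)(x)-2\Gamma(f)(x)=\tfrac14\sum_{y\sim x}(d_x-d_y).
$$
\end{lemma}

\begin{proof}
In \eqref{e:gamma2} we have $f(y)=1$, and $f(z)=2$ for $z\ne x$. So the
first term equals $d_x=2\Gamma(f)(x)$. The other two terms add up to the
right side.
\end{proof}

\begin{proposition}\label{p:balanced}
Let $X$ be balanced, and let $B(X)$ be connected with at least one edge.
Then $B(X)$ has curvature at least $2$, and $\lambda(X)\ge k(X)$.
\end{proposition}

\begin{proof}
The first claim follows from Lemmas~\ref{l:split} and~\ref{l:Kmm}. For
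an edge $\epsilon=\{x,y\}$, write $f_\epsilon^2=(f(x)-f(y))^2$. The same
lemmas give
$$
\langle(L^2-2L)f,f\rangle\ \ge
\sum_{\substack{\text{patterns }\Pi\\ \text{of order }m\ge2}}
(m-2)\sum_{\epsilon\in\Pi}f_\epsilon^2
\ =\ \sum_\epsilon\bigl(k(\epsilon)-2\bigr)f_\epsilon^2 .
$$
Since $\sum_\epsilon f_\epsilon^2=\langle Lf,f\rangle$, we get
$\langle L^2f,f\rangle\ge k(X)\langle Lf,f\rangle$. Now let $f$ be an
eigenfunction with positive eigenvalue.
\end{proof}

For a finite parabolic subgroup $W_K$, put
$$
\Omega_K=\sum_{t\in T\cap W_K}(1-t).
$$
This element is central in the group algebra of $W_K$. It acts on an
irreducible representation $\rho$ by a scalar $\omega(\rho)$. As a value
of a central character, $\omega(\rho)$ is an algebraic integer. It is
rational, because involutions have integer traces. Thus it is an
integer. The first half of the following corollary evaluates our bound
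for a whole group, and the second half shows that the bound is sharp
there.

\begin{corollary}\label{c:group}
Let $W_K$ be finite and irreducible, with Coxeter number $h$. Every edge
of $B(W_K)$ has weight $h$. Moreover, $\omega(\rho)\ge h$ for each
nontrivial irreducible $\rho$, with equality for the reflection
representation.
\end{corollary}

\begin{proof}
Normalize the roots to have length one. There are $|K|h/2$ positive
roots. By Schur's lemma,
$\sum_{\alpha>0}(\alpha,\xi)\alpha=\frac h2\,\xi$ for every $\xi$ in the
reflection representation. So $\Omega_K$ acts on that representation
by $h$.

Fix a positive root $\beta$. Then
$\sum_{\alpha>0,\,\alpha\ne\beta}(\alpha,\beta)^2=h/2-1$. Inside a rank
two subsystem that contains $\beta$ and has $m$ positive roots, the
corresponding sum is $m/2-1$. These subsystems partition the positive
roots other than $\beta$. Hence $\sum(m-2)=h-2$. The patterns of $W_K$
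are full cosets, so every edge has weight $h$.

Finally, the Laplacian of $B(W_K)$ is $\Omega_K$ acting on the regular
representation. So Proposition~\ref{p:balanced} gives the inequality.
\end{proof}

\section{Parabolic Decomposition}\label{s:parabolic}

In this section $W$ is a simply-laced Weyl group and $X_w$ is smooth,
with $w\ne e$. We fix $s,J,K,v,u$ as in Theorem~\ref{t:RS}. We write
$L_w$ and $L_u$ for the Laplacians of $B(w)$ and $B(u)$. By
\eqref{e:product} and Theorem~\ref{t:RS}(3),
\begin{equation}\label{e:induced}
[e,w]=W_K\cdot[e,u]\ \cong\ W_K\times_{W_{K\cap J}}[e,u].
\end{equation}
In particular $K\subseteq D(w)$.

\begin{lemma}\label{l:blocks}
\begin{enumerate}
\item Each $r\in D(w)\setminus K$ commutes with $W_K$ and lies in
$D(u)$.
\item The maximal blocks of $w$ are $K$ and those maximal blocks of $u$
that are not contained in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
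Let $r_1,\dots,r_p=s$ be a path without repetitions in the Dynkin
diagram. Then $r_1\cdots r_p\in W^J$. If this element is at most $w$,
then \eqref{e:product} shows that all $r_i$ lie in $K$.

Suppose that $r\in D(w)\setminus K$ is adjacent to a node of $K$. Choose
a path $r,r_2,\dots,r_p=s$ with $r_2,\dots,r_p\in K$. We have
$r_2\cdots r_p\le w$, and hence $rr_2\cdots r_p\le w$. This forces
$r\in K$, a contradiction. So $r$ commutes with $W_K$. Since $r\in J$
and $rw=v(ru)<vu$, we get $ru<u$. This proves (1).

The set $K$ is a block of $w$. By the first paragraph, each block that
contains $s$ lies in $K$. The blocks that avoid $s$ are the blocks of
$u$, since $W_J\cap[e,w]=[e,u]$. This proves (2).
\end{proof}

Let $F_w$ and $F_u$ be the spaces of complex functions on $[e,w]$ and
$[e,u]$. By \eqref{e:induced} we have
$F_w=\Ind_{W_{K\cap J}}^{W_K}F_u$. An operator $M$ on $F_u$ that
commutes with $W_{K\cap J}$ induces an operator $\Ind M$ on $F_w$ that
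commutes with $W_K$. It acts as $M$ on each translate $g\cdot[e,u]$,
where $g\in W_K$.

\begin{proposition}\label{p:spectrum}
We have
\begin{equation}\label{e:recursion}
L_w=\Omega_K+\Ind\bigl(L_u-\Omega_{K\cap J}\bigr).
\end{equation}
Suppose that the irreducible representation $\sigma$ of $W_{K\cap J}$
occurs $n(\theta,\sigma)$ times in the $\theta$-eigenspace of $L_u$.
Then the spectrum of $L_w$ consists of the numbers
$$
\theta-\omega(\sigma)+\omega(\rho),\qquad
\text{taken }\ n(\theta,\sigma)\,[\rho:\sigma]\,\dim\rho\ \text{ times.}
$$
Here $\rho$ runs over the irreducible representations of $W_K$, and
$[\rho:\sigma]$ is the multiplicity of $\sigma$ in the restriction of
$\rho$.
\end{proposition}

\begin{proof}
Let $x=gy$, with $g\in W_K$ and $y\le u$. There are two families of
edges at $x$. The first has the labels $t\in T\cap W_K$. The second has
the labels $g\tau g^{-1}$, where $\tau$ labels an edge of $B(u)$ at $y$.
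The second family has $\ell(u)$ members, by Theorem~\ref{t:CP}. The two
families meet in the labels $g\tau g^{-1}$ with
$\tau\in T\cap W_{K\cap J}$. So their union has
$$
|T\cap W_K|-|T\cap W_{K\cap J}|+\ell(u)=\ell(v)+\ell(u)=\ell(w)
$$
members. By Theorem~\ref{t:CP}, there are no other edges at $x$. This
proves \eqref{e:recursion}.

On a copy of $\sigma$ in the $\theta$-eigenspace, the operator
$L_u-\Omega_{K\cap J}$ is the scalar $\theta-\omega(\sigma)$. We induce
this copy to $W_K$ and apply Frobenius reciprocity.
\end{proof}

The recursion can be iterated. Indeed, put $I'=D(w)\setminus K$. By
Lemma~\ref{l:blocks}(1) we have $W_{D(w)}=W_K\times W_{I'}$ and
$W_{K\cap J}\times W_{I'}\subseteq W_{D(u)}$. So \eqref{e:recursion}
determines the eigenspaces of $L_w$ as $W_{D(w)}$-modules from those of
$L_u$ as $W_{D(u)}$-modules.

For $I\subseteq D(w)$, let $\lambda(w,I)$ be the smallest positive
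eigenvalue of $L_w$ on the $W_I$-invariant functions. We take the
minimum of the empty set to be $\infty$.

\begin{proposition}\label{p:invariant}
Let $X_w$ be smooth, possibly with $w=e$, and let $I\subseteq D(w)$.
Then
$$
\lambda(w,I)=\min\{h(C)\mid C\text{ is a maximal block of }w,\
C\not\subseteq I\}.
$$
\end{proposition}

\begin{proof}
We use induction on $\ell(w)$. For $w=e$ both sides are $\infty$. For
$w\neq e$, put $I'=I\setminus K$ and $I^*=(K\cap J)\cup I'$. By
Lemma~\ref{l:blocks}(1), we have $I^*\subseteq D(u)$ and
$W_I=W_{I\cap K}\times W_{I'}$.

Write $F_w=F_0\oplus F_1$. Here $F_0$ is the space of $W_K$-invariants
and $F_1$ is the sum of the other isotypic components. Both summands are
stable under $L_w$ and under $W_I$.

Restriction to $[e,u]$ identifies the $W_I$-invariants in $F_0$ with the
$W_{I^*}$-invariants in $F_u$. By \eqref{e:recursion} it carries $L_w$
to $L_u$. So the smallest positive eigenvalue on this part is
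$\lambda(u,I^*)$.

If $K\subseteq I$, then $F_1$ has no nonzero $W_I$-invariants. Suppose
that $K\not\subseteq I$. The operator $L_u-\Omega_{K\cap J}$ is the
Laplacian of a subgraph of $B(u)$, so it is positive semidefinite. By
\eqref{e:recursion} and Corollary~\ref{c:group}, all eigenvalues on
$F_1$ are at least $h(K)$.

To see that $h(K)$ is attained, consider the functions that depend only
on the coset $xW_J$. They form the permutation module on
$W_K/W_{K\cap J}$. On this module $L_w$ acts as $\Omega_K$ and $W_{I'}$
acts trivially. The module contains the reflection representation of
$W_K$, because $W_{K\cap J}$ fixes a nonzero vector of that
representation. The proper parabolic subgroup $W_{I\cap K}$ also fixes a
nonzero vector of it. This gives a $W_I$-invariant eigenfunction with
eigenvalue $h(K)$.

We have shown that
$$
\lambda(w,I)=
\begin{cases}
\lambda(u,I^*)&\text{if }K\subseteq I,\\
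\min\bigl(h(K),\,\lambda(u,I^*)\bigr)&\text{otherwise.}
\end{cases}
$$
No node of $I'$ is adjacent to $K$. Hence a connected subset of $J$ lies
in $I^*$ exactly when it lies in $K$ or in $I$. The claim now follows
from Lemma~\ref{l:blocks}(2) and the inductive hypothesis.
\end{proof}

\section{Proofs of Theorems~\ref{th:main}, \ref{th:gap}
and~\ref{th:ade}}\label{s:proof}

We begin with Theorem~\ref{th:main}. Let $w$ be rationally smooth. By
Theorem~\ref{t:CP}, all vertices of $B(w)$ have degree $\ell(w)$. The
two ends of an edge of $K_{a,b}$ have degrees $a$ and $b$. So
Proposition~\ref{p:plane} shows that each pattern is balanced. Thus (1)
implies (2). Proposition~\ref{p:balanced} shows that (2) implies (3).

Suppose that $w$ is not rationally smooth. Then $B(w)$ is not regular.
It is connected, so some vertex $x$ of minimal degree has a neighbor of
larger degree. By Lemma~\ref{l:distance}, the curvature at $x$ is less
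than $2$. Thus (3) implies (1). When $B(w)$ is regular, the same lemma
shows that the curvature is at most $2$ at every vertex. This proves
Theorem~\ref{th:main}.

\medskip

The bound on $\lambda(w)$ in Theorem~\ref{th:gap} now follows from
Proposition~\ref{p:balanced}. Let $N$ be the number of vertices, and
let $f$ be the indicator function of $A$. The number of edges that
leave $A$ is
$$
\langle Lf,f\rangle\ \ge\ \lambda(w)\,|A|\Bigl(1-\frac{|A|}{N}\Bigr)
\ \ge\ \frac{k(w)\,|A|}{2}.
$$
This proves Theorem~\ref{th:gap}.

\medskip

We turn to Theorem~\ref{th:ade}. All numbers $\omega(\rho)$ are
integers. So integrality follows from Proposition~\ref{p:spectrum} by
induction on $\ell(w)$. Proposition~\ref{p:invariant} with
$I=\emptyset$ gives $\lambda(w)=\min h(C)$. By Theorem~\ref{th:gap} we
have $k(w)\le\lambda(w)$. It remains to show that $k(w)\ge\min h(C)$.

We prove a stronger statement by induction on $\ell(w)$:
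\begin{quote}
Let $I\subseteq D(w)$. Each edge of $B(w)$ whose label is not in $W_I$
has weight at least $h(C)$ for some maximal block $C\not\subseteq I$
of $w$.
\end{quote}
There is nothing to prove for $w=e$. Otherwise define $I'$ and $I^*$ as
in the proof of Proposition~\ref{p:invariant}. Let $\epsilon$ be an edge
at $x$ with label $t\notin W_I$.

Suppose that $t\in W_K$. Then $K\not\subseteq I$, and $\epsilon$ lies in
the full coset $W_Kx\subseteq[e,w]$. Passing to a larger balanced set
cannot decrease the weight of an edge. So $k(\epsilon)\ge h(K)$ by
Corollary~\ref{c:group}.

Suppose that $t\notin W_K$. By the proof of
Proposition~\ref{p:spectrum}, we have $\epsilon=g\epsilon'$, where
$g\in W_K$ and $\epsilon'$ is an edge of $B(u)$ with label
$\tau=g^{-1}tg$. Left multiplication by $g$ carries patterns to
patterns. So $k(\epsilon)$ is at least the weight of $\epsilon'$ in
$B(u)$. A reflection of $W_{I^*}$ lies in $W_{K\cap J}$ or in $W_{I'}$.
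If $\tau\in W_{K\cap J}$, then $t\in W_K$. If $\tau\in W_{I'}$, then
$t=\tau\in W_I$. Both are excluded, so $\tau\notin W_{I^*}$. By
induction, the weight of $\epsilon'$ is at least $h(C)$ for a maximal
block $C\not\subseteq I^*$ of $u$. This block lies neither in $K$ nor in
$I$. By Lemma~\ref{l:blocks}(2), it is a maximal block of $w$.

This proves the statement. The case $I=\emptyset$ completes the proof of
Theorem~\ref{th:ade}. \qed

\medskip

In a finite Coxeter group the lower bounds extend to general intervals.
Let $\wnot$ denote the longest element.

\begin{corollary}
Let $W$ be finite. Let $x<w$ satisfy $P_{x,w}=P_{w\wnot,\,x\wnot}=1$.
Then $B([x,w])$ has curvature at least $2$, and
$\lambda([x,w])\ge k([x,w])$.
\end{corollary}

\begin{proof}
By Proposition~\ref{p:balanced}, it is enough to show that $[x,w]$ is
balanced. Consider a pattern, lying in a coset $W_\Delta z$. By
Dyer~\cite{Dy1}, the Bruhat graph of this coset, directed by length, is
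that of a dihedral group. Thus $[e,w]$ meets the coset in an order ideal
of the dihedral Bruhat order. By Theorem~\ref{t:CP} and
Proposition~\ref{p:plane}, this ideal is balanced. It is therefore
principal, since a dihedral ideal with two maximal elements has odd
size. Right multiplication by $\wnot$ reverses the order and preserves
edge labels. So the elements above $x$ in the coset form a principal
filter, by the same argument. The pattern is then an interval in a
dihedral group, and it is balanced.
\end{proof}

\begin{remark}\label{r:c3}
Let $W$ have type $C_3$, and let $W_J$ have type $C_2$. The complement
of the coset $\wnot W_J$ is an interval $[e,w]$ with $\ell(w)=8$. The
variety $X_w$ is the preimage of a hyperplane in $\mathbb P^5$ under a
smooth projection, so it is smooth.

Let $\chi$ be the character of the reflection representation of $W_J$.
Define $g(\wnot y)=\chi(y)$ for $y\in W_J$, and put $g=0$ on $[e,w]$.
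The representation induced from $\chi$ has four irreducible
constituents, each of dimension $3$. The sum $R$ of all reflections acts
on them by $c=3,1,-1,-3$. Write $g=\sum_cg_c$ for the corresponding
decomposition. By the orthogonality relations, each $g_c$ agrees with
$g/4$ on $\wnot W_J$. Put $f=\sum_cg_c/(\sqrt5-c)$. Then
$(\sqrt5-R)f=g$. Also $f$ vanishes on $\wnot W_J$, since
$\sum_c1/(\sqrt5-c)=0$. So $f$ restricts to a nonzero eigenfunction of
the Laplacian of $B(w)$, with eigenvalue $8-\sqrt5$.
\end{remark}

The bound of Theorem~\ref{th:gap} is attained for all smooth elements of
simply-laced Weyl groups. By Corollary~\ref{c:group}, it is also
attained for the longest element of each finite irreducible Coxeter
group. We do not know whether it is always attained.

\begin{question}
Does $\lambda(w)=k(w)$ hold for every rationally smooth element
$w\neq e$ of every Coxeter group?
\end{question}

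\end{document}
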